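\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\MA}{\mathrm{MA}}

\begin{document}

\title[Aubin's ``hypoth\`ese fondamentale'' via orthogonal polynomials]
{An elementary proof of Aubin's ``hypoth\`ese fondamentale'' via orthogonal
polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Moser--Trudinger inequality of
Berman and Berndtsson for the Monge--Amp\`ere energy, including the
asymptotic form of its constants. The main step is H\"older's inequality,
applied to orthogonal polynomials in a coordinate polydisc. No geodesics,
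envelopes, $\bar\partial$-estimates or solutions of Monge--Amp\`ere equations
are used. The proof works in every K\"ahler class, and it shows that the best
multiplicative constant tends to $n!/(n+1)^n$ as the exponent tends to
infinity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorems of Trudinger \cite{tr} and Moser \cite{mo}, a function $u$
that vanishes on the boundary of a bounded plane domain satisfies
\[
\log\int e^{-ku}\,dV\le Ak^{2}\|\nabla u\|_{L^2}^{2}+B .
\]
In his work on K\"ahler--Einstein metrics of positive curvature, Aubin
\cite{au} asked for an analogue on a compact K\"ahler manifold of dimension
$n$, with the Monge--Amp\`ere energy in place of the Dirichlet energy and
$k^{n+1}$ in place of $k^{2}$. The dependence on $k$ is then no longer a matter
of scaling, because a large multiple of a K\"ahler potential need not be a
K\"ahler potential. Berman and Berndtsson \cite{bb} proved such an inequality
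for integral classes and gave asymptotic values for its constants. The purpose
of this note is to derive their theorem from the sub-mean value inequality and
the Gram--Schmidt process.

\subsection{Statement of the main results}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$.
Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\omega_u=\omega+dd^cu$.
Let $\cH$ be the set of smooth functions $u$ with $\omega_u>0$, and let $\cH_0$
be the subset where $\sup_Xu=0$. The Monge--Amp\`ere energy, denoted
$-\mathcal E_\omega$ in \cite{bb}, is
\begin{equation}\label{eq:energy}
E(u):=\frac1{(n+1)!}\sum_{j=0}^n\int_X(-u)\,\omega_u^j\wedge\omega^{n-j}.
\end{equation}

\begin{thm}\label{thm:main}
Let $dV$ be a volume form on $X$. There are positive constants $A$ and $B$
such that
\begin{equation}\label{eq:mt}
\log\int_Xe^{-ku}\,dV\le Ak^{n+1}E(u)+B
\end{equation}
for all $u\in\cH_0$ and all real $k>0$. If $dV$ has total mass one, then $A$
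can be replaced by $1+C_1/k$ and $B$ by $\log(1+C_2/k)$, hence also by
$1+C_2/k$. All the constants depend only on $(X,\omega,dV)$.
\end{thm}

This is \cite[Theorem 1.1]{bb}, without the assumption that $[\omega]$ is
integral. For a volume form of arbitrary mass one adds $\log\int_XdV$ to the
last value of $B$; the function $u=0$ shows that this term is needed. The proof
gives more than the limit $1$ for the constant $A$. Set
\[
A_n:=\frac{n!}{(n+1)^n}\le\frac12 .
\]

\begin{thm}\label{thm:sharp}
Let $dV$ have total mass one and let $A>A_n$. There are constants $k_0$ and $C$
such that
\begin{equation}\label{eq:sharp}
\log\int_Xe^{-ku}\,dV\le Ak^{n+1}E(u)+Ck^{-n}
\end{equation}
for all $u\in\cH_0$ and $k\ge k_0$. If instead $0<A<A_n$ and $k$ is
sufficiently large, then there is no $B$ for which \eqref{eq:mt} holds on
$\cH_0$.
\end{thm}

\subsection{Relations to previous results}

\subsubsection*{The K\"ahler setting}
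The proof in \cite{bb} uses weak geodesics in the space of metrics on an ample
line bundle, Berndtsson's theorem on the plurisubharmonic variation of Bergman
kernels \cite{bern}, and the Bouche--Tian asymptotics.

The simplest later proof that we know is due to Di Nezza, Guedj and Lu
\cite[Theorem 2.1 and Corollary 2.2]{dgl}, and it applies to all K\"ahler
classes. It rests on two results: the theorem of Berman and Demailly \cite{bd}
on the Monge--Amp\`ere measure of a plurisubharmonic envelope, and the uniform
exponential integrability of $\omega$-plurisubharmonic functions \cite{ti}. The
constant $A$ obtained there depends on the exponent in the latter result, so
that argument does not give the second part of Theorem \ref{thm:main}. Guo,
Phong and Tong \cite{gpt} obtain inequalities of Trudinger type by solving an
auxiliary Monge--Amp\`ere equation; see \cite{dzz} for big classes.

None of these tools is used below. The Monge--Amp\`ere operator is applied only
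to smooth functions, and uniform exponential integrability is a consequence of
the argument (Lemma \ref{lem:alpha}). We have not found Theorem
\ref{thm:sharp} in the literature. The separate result in \cite{bb} on
uniformity over Fano manifolds is not considered here.

\subsubsection*{The setting of domains}
The number $A_n$ is the threshold for the corresponding inequality on a
pseudoconvex domain \cite[Theorem 1.5]{bb}. The inequality at the threshold was
recently proved by Chen and Ma \cite{cm} and by Deng, Wang, Wang and Zhou
\cite{dwwz}. Proposition \ref{prop:local} below is a variant of the
quasi-sharp local inequality of \cite{bb}. What we contribute at that point is
its proof.

\subsubsection*{Sources of the method}
The comparison of Gram determinants with the energy comes from Donaldson
\cite{do} and Berman--Boucksom \cite{bbo}. Lemma \ref{lem:submean} is a form of
the upper bound for Bergman kernels used by Berndtsson \cite{bern0} and Berman
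\cite{berm}. Monic polynomials with a prescribed leading term are the basis of
Zaharjuta's work on the transfinite diameter \cite{za}, and leading monomials
are used to bound log canonical thresholds in \cite{dfem}. Truncation against a
logarithmic pole is a standard device in pluripotential theory.

The closest argument in spirit is Zhang's \cite{zh}, which builds on
\cite{rtz}. He identifies the optimal exponent in another Moser--Trudinger
inequality with the $\delta$-invariant of Fujita and Odaka \cite{fo}, by
quantization and H\"older's inequality. Our polynomial $P$ below defines, up to
a multiple, a divisor of basis type in the sense of \cite{fo}. Zhang needs to
compare determinant and energy at a fixed degree, uniformly in the potential,
and for this he uses geodesics and Berndtsson's positivity theory. Here the
integrability estimate for $P$ is uniform in the degree. We can therefore let
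the degree tend to infinity with the potential fixed, and the comparison
becomes elementary.

\subsection{Outline of the proof}

Suppose first that the potential $v\le0$ is supported in a coordinate polydisc.
Orthogonalize the monomials of degree at most $d$ with respect to the weight
$e^{-mv}$. The product of the squared norms of the resulting monic polynomials
is a Gram determinant. By the sub-mean value inequality, its logarithm is at
most $(1+o(1))m^{n+1}E(v)$. The product $P$ of the polynomials themselves is
monic, so a suitable negative power of $|P|$ has bounded integral. H\"older's
inequality combines these two bounds into a bound for $\int e^{-kv}$.

A general potential is reduced to this case by taking its maximum with a
function that has a logarithmic pole, and then averaging over the position of
the pole. The cost is that $k$ is replaced by $k+b$ for a fixed $b$.

\subsection{Notation and preliminaries}

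We write $\MA(u)=\omega_u^n/n!$. By Stokes' theorem the total mass $V$ of
$\MA(u)$ is independent of $u$, and
$\frac{d}{dt}E(u+tw)=-\int_Xw\,\MA(u+tw)$. Consequently
\begin{equation}\label{eq:primitive}
E(u)=\int_0^1\!\!\int_X(-u)\,\MA(tu)\,dt,
\end{equation}
and $E(v)\le E(u)$ whenever $u\le v$ in $\cH$.

We use the usual regularized maximum. For $\eta>0$ choose a smooth convex
function $h$ on $\R$ with $h(s)=|s|$ for $|s|\ge\eta$, and put
\[
M_\eta(x,y):=\tfrac12\big(x+y+h(x-y)\big).
\]
This function is nondecreasing in each variable, and
$M_\eta(x,y)\ge\max(x,y)$ with equality when $|x-y|\ge\eta$. Since $|h'|\le1$
and $h''\ge0$, the form $\omega+dd^cM_\eta(u,w)$ dominates a convex combination
of $\omega_u$ and $\omega_w$. It is thus positive wherever both of them are.

A \emph{coordinate polydisc} $D\subset X$ is the unit polydisc of a chart
defined near $\overline D$. On $\C^n$ we use the measure
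$d\lambda=(dd^c|z|^2)^n/n!$, which is Lebesgue measure divided by $\pi^n$. Thus
$\lambda(D)=1$, and a ball of radius $r$ has measure $r^{2n}/n!$. The letter
$C$ denotes positive constants, independent of $u$ and $k$, that may change from
line to line.

\section{A Moser--Trudinger inequality in a polydisc}

In this section we fix a coordinate polydisc $D$ and a function $v\in\cH$ such
that $v\le0$ and the support $S$ of $v$ is a compact subset of $D$.

\subsection{Monic polynomials and the sub-mean value inequality}

Monomials are ordered lexicographically: we compare the powers of $z_1$ first,
then those of $z_2$, and so on. The leading term of a product of polynomials is
the product of their leading terms.

\begin{lem}\label{lem:monic}
Let $P$ be a polynomial with leading term $(z_1\cdots z_n)^{\ell}$, where
$\ell\ge1$. Then, for $0<\theta<1$,
\[
\int_D|P|^{-2\theta/\ell}\,d\lambda\le(1-\theta)^{-n}.
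\]
\end{lem}

\begin{proof}
If $n=1$, then $P=\prod_{j=1}^\ell(z-a_j)$, and the inequality of arithmetic
and geometric means gives
$|P|^{-2\theta/\ell}\le\frac1\ell\sum_j|z-a_j|^{-2\theta}$. The integral of
$|z-a|^{-2\theta}$ over a disc of radius one is largest when the disc is
centered at $a$, and it then equals $(1-\theta)^{-1}$.

If $n>1$, then $P$ has degree $\ell$ in $z_1$, and the coefficient
$P_1(z_2,\dots,z_n)$ of $z_1^\ell$ has leading term $(z_2\cdots z_n)^\ell$.
Where $P_1\ne0$, the integral in $z_1$ is at most
$(1-\theta)^{-1}|P_1|^{-2\theta/\ell}$. The lemma follows by induction.
\end{proof}

\begin{lem}\label{lem:submean}
Given $\epsilon>0$, there is $m_0$, depending on $v$, such that for all
$m\ge m_0$, all $t\in[0,1]$ and all polynomials $f$ with
$\int_D|f|^2e^{-mtv}d\lambda=1$,
\[
|f|^2e^{-mtv}\,d\lambda\le(1+\epsilon)^{n+1}m^n\,\MA(tv)\qquad\text{on }S.
\]
\end{lem}

\begin{proof}
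By compactness there is $r>0$ such that, for all $x\in S$ and $t\in[0,1]$, the
ball $B(x,r)$ lies in $D$ and $\omega_{tv}\le(1+\epsilon)\,\omega_{tv}(x)$ on
it. Here $\omega_{tv}(x)$ is regarded as a form with constant coefficients. Let
$Q(\zeta)$ be the Hermitian quadratic form with
$dd^cQ=(1+\epsilon)\,\omega_{tv}(x)$. Since $t\,dd^cv\le\omega_{tv}$, the
function $Q(\zeta)-tv(x+\zeta)$ is plurisubharmonic for $|\zeta|<r$. Hence so
is
\[
|f(x+\zeta)|^2e^{m(Q(\zeta)-tv(x+\zeta))}.
\]
The measure $e^{-mQ}d\lambda$ is invariant under $\zeta\mapsto e^{is}\zeta$, so
the sub-mean value inequality on circles gives
\[
|f(x)|^2e^{-mtv(x)}\int_{|\zeta|<r}e^{-mQ}\,d\lambda
\le\int_{B(x,r)}|f|^2e^{-mtv}\,d\lambda\le1 .
\]
As $m\to\infty$,
\[
m^n\int_{|\zeta|<r}e^{-mQ}\,d\lambda=\int_{|\zeta|<r\sqrt m}e^{-Q}\,d\lambda
\longrightarrow\frac1{\det Q}.
\]
The convergence is uniform in $(x,t)$, because $Q$ stays in a compact set of
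positive definite forms. Thus
$|f(x)|^2e^{-mtv(x)}\le(1+\epsilon)m^n\det Q$ for $m\ge m_0$. Finally,
$\det Q\,d\lambda=(1+\epsilon)^n\MA(tv)$ at $x$.
\end{proof}

\subsection{The local inequality}

\begin{prop}\label{prop:local}
For all $k>0$ and $0<\theta<1$,
\[
\log\int_De^{-kv}\,d\lambda\le\theta^{-n}A_nk^{n+1}E(v)-n\log(1-\theta).
\]
\end{prop}

\begin{proof}
Let $d$ be a positive integer, which will tend to infinity, and put
\[
N=\binom{n+d}{n},\qquad q=1+\frac{d}{(n+1)\theta},\qquad m=kq .
\]
Consider the Gram determinant of the $N$ monomials of degree at most $d$,
\[
G(t):=\det\Big(\int_Dz^\alpha\bar z^\beta e^{-mtv}\,d\lambda
\Big)_{|\alpha|,|\beta|\le d},\qquad 0\le t\le1 .
\]
At $t=0$ the matrix is diagonal with entries at most one, so $G(0)\le1$. Let
$f_1,\dots,f_N$ be a basis of the polynomials of degree at most $d$ that is
orthonormal in $L^2(D,e^{-mtv}d\lambda)$. The formula for the derivative of a
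determinant reads
\[
\frac{d}{dt}\log G(t)=m\int_D(-v)\sum_j|f_j|^2e^{-mtv}\,d\lambda .
\]
Now $\sum_j|f_j(x)|^2$ is the maximum of $|f(x)|^2$ over the unit vectors $f$
in the span of the $f_j$. Since $-v$ is nonnegative and vanishes outside $S$,
Lemma \ref{lem:submean} and \eqref{eq:primitive} give
\begin{equation}\label{eq:gram}
\log G(1)\le(1+o(1))\,m^{n+1}E(v)\qquad\text{as }d\to\infty .
\end{equation}

Next apply the Gram--Schmidt process in $L^2(D,e^{-mv}d\lambda)$ to the same
monomials, in increasing order and without normalizing. This gives orthogonal
polynomials $p_\alpha$ with leading terms $z^\alpha$. The change of basis is
triangular with ones on the diagonal, so
\[
G(1)=\prod_{|\alpha|\le d}\int_D|p_\alpha|^2e^{-mv}\,d\lambda .
\]
By symmetry, the $n+1$ numbers $\alpha_1,\dots,\alpha_n,d-|\alpha|$ have the
same average over $\{|\alpha|\le d\}$, namely $d/(n+1)$. Therefore
$P:=\prod_\alpha p_\alpha$ has leading term $(z_1\cdots z_n)^\ell$ with
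$\ell=Nd/(n+1)$. Our choice of $q$ means that $(q-1)\theta/\ell=1/N$, so outside
the zero set of $P$,
\[
e^{-kv}=\big(|P|^{-2\theta/\ell}\big)^{1-1/q}
\prod_{|\alpha|\le d}\big(|p_\alpha|^2e^{-mv}\big)^{1/(qN)} .
\]
The $N+1$ outer exponents add up to one. H\"older's inequality and Lemma
\ref{lem:monic} yield
\[
\int_De^{-kv}\,d\lambda\le(1-\theta)^{-n}\,G(1)^{1/(qN)} .
\]
Take logarithms, insert \eqref{eq:gram} and let $d\to\infty$. The proposition
follows, since
\[
\frac{m^{n+1}}{qN}=k^{n+1}\frac{q^n}{N}\longrightarrow
k^{n+1}\frac{n!}{(n+1)^n\theta^n}.\qedhere
\]
\end{proof}

\section{Moser--Trudinger inequalities on compact K\"ahler manifolds}

\subsection{Localization}

\begin{prop}\label{prop:global}
There is $b>0$, and for each $\theta\in(0,1)$ there is $C_\theta>0$, such that
\[
\log\int_Xe^{-ku}\,dV\le\theta^{-n}A_n(k+b)^{n+1}E(u)+C_\theta
\]
for all $k>0$ and all $u\in\cH$ with $u\le0$.
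\end{prop}

\begin{proof}
Choose finitely many coordinate polydiscs $D$ such that the smaller polydiscs
$\frac14D$ cover $X$. In each of them fix $\chi\in C_c^\infty(D)$ with
$0\le\chi\le1$ and $\chi=1$ on $\frac34D$. For $a\in\frac12D$ put
\[
g_a(z):=\chi(z)\log\frac{|z-a|^2}{4n}\le0,
\]
extended by zero to $X$. This function is plurisubharmonic on $\frac34D$, and
elsewhere its second derivatives are bounded uniformly in $a$. So there is
$\delta>0$, independent of $a$ and of the polydisc, such that
$\omega+\delta\,dd^cg_a>0$ on $X\setminus\{a\}$. We take $b=n/\delta$.

By subtracting a constant that then tends to zero, we may assume that
$\sup_Xu<0$. Let $\eta=\min(\delta,-\sup_Xu)$ and
\[
v_a:=M_\eta(u,\delta g_a).
\]
Near $a$ this function equals $u$, so $v_a\in\cH$. Moreover
$u\le v_a\le M_\eta(-\eta,0)=0$, and $v_a$ vanishes outside the support of
$\chi$. In particular $E(v_a)\le E(u)$, and Proposition \ref{prop:local} gives
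\begin{equation}\label{eq:va}
\int_De^{-(k+b)v_a}\,d\lambda\le
(1-\theta)^{-n}\exp\big(\theta^{-n}A_n(k+b)^{n+1}E(u)\big).
\end{equation}

Now fix $z\in\frac14D$. The points $a$ with
$|a-z|^2<\frac1{16}e^{u(z)/\delta}$ form a ball in $\frac12D$ of measure
$e^{bu(z)}/(16^nn!)$. For these points
\[
\delta g_a(z)\le u(z)-\delta\log(64n)\le u(z)-\eta,
\]
and hence $v_a(z)=u(z)$. It follows that
\[
e^{-ku(z)}\le16^nn!\int_{\frac12D}e^{-(k+b)v_a(z)}\,d\lambda(a).
\]
Integrate over $z\in\frac14D$ and use Fubini's theorem and \eqref{eq:va}. Since
$dV\le C\,d\lambda$ on $\frac14D$, summing over the polydiscs finishes the
proof.
\end{proof}

\subsection{Small exponents}

Proposition \ref{prop:global} already proves \eqref{eq:mt} for $k$ bounded away
from zero. For $k$ near zero the inequality follows from a classical estimate
of Tian \cite[Proposition 2.1]{ti}. To keep the proof self-contained, we deduce
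that estimate from the proposition.

\begin{lem}\label{lem:alpha}
There is $\kappa>0$ such that $\int_Xe^{-\kappa u}\,dV\le C$ for all
$u\in\cH_0$.
\end{lem}

\begin{proof}
Since $\operatorname{tr}_\omega dd^cu\ge-n$, Green's formula at a maximum point
of $u$ gives $\int_X(-u)\,\omega^n\le C$. For $s\ge1$ let
$w=M_1(u,-s)\in\cH$. Then $\max(u,-s)\le w\le0$, and $w=-s$ where $u\le-s-1$.
For $\epsilon,t\in(0,1)$ we have $\omega_{t\epsilon w}\ge(1-\epsilon)\omega$.
Thus $\MA(t\epsilon w)$ is the sum of $(1-\epsilon)^n\MA(0)$ and a positive
measure of mass at most $n\epsilon V$. By \eqref{eq:primitive},
\[
E(\epsilon w)\le\epsilon\int_X(-u)\,\MA(0)+nV\epsilon^2s\le C+nV\epsilon^2s .
\]
Proposition \ref{prop:global}, applied to $\epsilon w$ with $k=1$ and
$\theta=1/2$, now shows that
\[
\int_{\{u\le-s-1\}}dV\le e^{-\epsilon s}\int_Xe^{-\epsilon w}\,dV
\le Ce^{-\epsilon s+C\epsilon^2s},
\]
with $C$ independent of $\epsilon$ and $s$. Fix $\epsilon$ with
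$C\epsilon\le1/2$. The right side is then at most $Ce^{-\epsilon s/2}$, so we
can take $\kappa=\epsilon/4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and of inequality
(\ref{eq:sharp})}

For $k\ge\kappa$, Proposition \ref{prop:global} with $\theta=1/2$ gives
\eqref{eq:mt} with $A=2^nA_n(1+b/\kappa)^{n+1}$. For $k<\kappa$, the left side
of \eqref{eq:mt} is bounded by Lemma \ref{lem:alpha}, while $E(u)\ge0$. This
proves the first part of Theorem \ref{thm:main}.

To prove \eqref{eq:sharp}, let $dV$ have mass one and let $A>A'>A_n$. Choose
$\theta\in(0,1)$ and $k_0\ge1$ with $\theta^{-n}A_n(1+b/k_0)^{n+1}\le A'$. For
$k\ge k_0$, and with $x:=k^{n+1}E(u)$, Proposition \ref{prop:global} gives
\begin{equation}\label{eq:largek}
\log\int_Xe^{-ku}\,dV\le A'x+C_\theta .
\end{equation}
If $x\ge C_\theta/(A-A')$, the right side is at most $Ax$ and we are done.
Otherwise \eqref{eq:largek}, with $2k$ in place of $k$, shows that
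$\int_Xe^{-2ku}dV\le C$. All the terms in \eqref{eq:energy} are nonnegative, and
the term $j=0$ gives $\int_X(-ku)\,dV\le Cxk^{-n}$. For $y\ge0$ we have
$1-e^{-y}\le\min(1,y)\le\sqrt y$. Hence, by the Cauchy--Schwarz inequality,
\begin{align*}
\log\int_Xe^{-ku}\,dV&\le\int_X(e^{-ku}-1)\,dV\le\int_X\sqrt{-ku}\;e^{-ku}\,dV\\
&\le C\sqrt{xk^{-n}}\le Ax+\frac{C^2}{4A}\,k^{-n}.
\end{align*}
This proves \eqref{eq:sharp}.

Since $A_n<1$, we may take $A=1$ in \eqref{eq:sharp}. For $k\ge k_0\ge1$ we have
$\exp(Ck^{-n})\le1+e^C/k$, so the second part of Theorem \ref{thm:main} holds in
this range as soon as $C_2\ge e^C$. For $k<k_0$ it follows from the first part,
if we also take $C_1\ge k_0A$ and $C_2\ge k_0e^B$, where $A$ and $B$ are the
constants of that part. The proof of Theorem \ref{thm:main} is complete. \qed

\section{The optimal constant}

It remains to prove the last assertion of Theorem \ref{thm:sharp}. As in the
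case of the ball \cite[Section 3]{bb}, we test the inequality on concentrating
Fubini--Study potentials. With $D$ and $\chi$ as in the proof of Proposition
\ref{prop:global}, put
\[
u_r:=\frac{n+1}{k}\,\chi(z)\log\frac{|z|^2+r^2}{n+1},\qquad 0<r<\tfrac12 .
\]
If $k$ is sufficiently large, then $u_r\in\cH_0$ for all these $r$. Fix such a
$k$ and let $r\to0$. Integration over the ball $|z|<r$ gives
\[
\log\int_Xe^{-ku_r}\,dV\ge\log r^{-2}-O(1).
\]

Expand \eqref{eq:energy} in powers of $dd^cu_r$. Uniformly in $r$, we have
$u_r=O(1+|\log|z||)$ and $dd^cu_r=O(|z|^{-2})$ on $D$. So the terms containing
$(dd^cu_r)^j$ with $j<n$ stay bounded, and so does the contribution of
$X\setminus\frac34D$. On $\frac34D$ the measure $(dd^cu_r)^n$ is positive with
mass at most $((n+1)/k)^n$, and $0\le-ku_r\le(n+1)\log r^{-2}+O(1)$. Therefore
\[
k^{n+1}E(u_r)\le\frac{(n+1)^{n+1}}{(n+1)!}\log r^{-2}+O(1)
=\frac1{A_n}\log r^{-2}+O(1).
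\]
Thus \eqref{eq:mt} can hold for all the $u_r$ only if $A\ge A_n$. \qed

\end{document}
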